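\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\udim}{\operatorname{\underline{dim}}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cc}{{\underline c}}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E_\cc}
\newcommand{\U}{\mathbb U_\cc}
\newcommand{\A}{\mathbb A_\cc}
\newcommand{\tx}{\tilde x}

\title{ABHY associahedra from the Laurent phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F60, 52B11}

\begin{document}

\begin{abstract}
Bazier-Matte, Chapelier-Laget, Douville, Mousavand, Thomas, and
Y{\i}ld{\i}r{\i}m proved that the non-negative solutions of the deformed mesh
relations of a Dynkin quiver form a generalized associahedron. We give a short
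proof of their theorem which uses no representation theory and no prior
knowledge of the $g$-vector fan. The vertex belonging to a cluster is read off
from the degrees of Laurent expansions in that cluster, and its coordinates are
non-negative because frozen variables never occur in denominators.
\end{abstract}

\maketitle

\section{Introduction}

Fix an orientation $Q$ of a simply-laced Dynkin diagram with vertices
$1,\dots,n$. The cluster algebra $\mathcal A(Q)$ has finitely many cluster
variables, and each has a $g$-vector in $\Z^n$. The cones spanned by the
$g$-vectors of the clusters make up the $g$-vector fan. A polytope having this
as its outer normal fan is a \emph{generalized associahedron}.

Such polytopes were found for bipartite orientations in \cite{CFZ}, for all
orientations in \cite{HLT}, and for all initial seeds in \cite{HPS}. For
linearly oriented $A_n$, Arkani-Hamed, Bai, He, and Yan \cite{ABHY} obtained one
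by slicing an orthant with an affine subspace. The main theorem of
\cite{BCDMTY}, which is Theorem~\ref{main} below, says that this ABHY
construction works for every $Q$.

The proof in \cite{BCDMTY} takes place in a derived category. It translates
compatibility into the vanishing of extensions, and uses Auslander--Reiten
triangles to show that incompatible facets do not meet. Padrol, Palu, Pilaud,
and Plamondon \cite{PPPP} gave a second proof, valid for every seed of finite
type. They start from the complete $g$-vector fan and deduce its wall-crossing
inequalities from the mesh inequalities, by means of a version of a theorem of
Auslander for $2$-Calabi--Yau categories. Jahn, L\"owe, and Stump \cite{JLS}
described all the realizations of the fan for acyclic seeds without
representation theory. Their argument builds on subword complexes and on the
known realization by brick polytopes.

In this paper, we derive the theorem from the Laurent phenomenon. We attach two
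frozen variables $y$ and $z$ to $Q$, in such a way that at $y=0$ the exchange
relations along the meshes become a multiplicative form of the deformed mesh
relations. Given a cluster, we set its variables to $1$ and $y$ to $0$. Every
cluster variable becomes a polynomial in $z$, and the degrees of these
polynomials are a non-negative solution which vanishes on the cluster. The rest
is linear algebra. No categories, wall-crossing inequalities, or subword
complexes are needed. The boundedness of the polytope and the completeness of
the fan come out as consequences.

The coefficients we use are not new. They are a specialization of the universal
coefficients of Fomin and Zelevinsky \cite{CA4}, and Lemma~\ref{coeff} is a
special case of a formula of Yang and Zelevinsky \cite[Proposition 5.6]{YZ}; we
prove the case we need directly. Setting coefficients to zero in order to
isolate one monomial is the way $g$-vectors arise in \cite{CA4}. Universal
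coefficients have been related to ABHY polytopes in
\cite[Section 8]{BCDMTY} and \cite{AHL,GT}, in each case with the realization
theorem already in hand, and to Gr\"obner degenerations in \cite{INT}. The step
which we believe to be new is Lemma~\ref{key}, where they are used to produce
the vertices and so to prove the theorem.

\section{Construction}\label{construction}

We recall the construction of \cite{BCDMTY}. The quiver $\Z_{\geq0}Q$ has
vertices $(i,j)$ with $i\geq 0$ and $1\leq j\leq n$, and arrows
$(i,j)\to(i,k)\to(i+1,j)$ for every arrow $j\to k$ of $Q$. We say that
$\delta=(i,j)$ lies in \emph{row} $j$. Put $\delta^+=(i+1,j)$, and let
$M(\delta)$ be the set of vertices $\epsilon$ with
$\delta\to\epsilon\to\delta^+$. For a function $p$ on the vertices, define
$$(Lp)_\delta=p_\delta+p_{\delta^+}-\sum_{\epsilon\in M(\delta)}p_\epsilon .$$
The equations $Lp=0$ are the \emph{mesh relations}. Let $g$ and $\udim$ be their
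$\Z^n$-valued solutions with the initial values
$$g(0,j)=e_j,\qquad \udim(0,j)=e_j+\sum_{k\to j}\udim(0,k).$$
Let $\I^+$ consist of those $(i,j)$ for which $\udim(0,j),\dots,\udim(i,j)$ are
all non-negative. Let $\I$ be obtained from $\I^+$ by adding the next vertex of
each row, so that $|\I|=|\I^+|+n$.

A \emph{slice} contains one vertex from each row, chosen so that the vertices in
adjacent rows are joined by an arrow. It thus carries an orientation of the
Dynkin diagram. If $\delta$ is a source of a slice, then its neighbours in the
slice form the set $M(\delta)$. Replacing $\delta$ by $\delta^+$ gives a new
slice, whose quiver is the mutation of the old one at that source.

The statement of the theorem depends on the following standard labelling of the
cluster variables (see \cite{BMRRT}, or 1.3--1.6 and 1.10 in \cite{YZ}). One can
list $\I^+$ as $\delta_1,\dots,\delta_N$ so that there are slices
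$$S_0=\{(0,j)\mid 1\leq j\leq n\},\quad S_1,\quad\dots,\quad
S_N=\I\setminus\I^+,$$
where $\delta_k$ is a source of $S_{k-1}$ and is replaced by $\delta_k^+$ in
$S_k$. Place the initial cluster variables on $S_0$. At step $k$, mutate the
variable at $\delta_k$ and place the result at $\delta_k^+$. This gives a
bijection $\delta\mapsto x_\delta$ from $\I$ to the cluster variables of
$\mathcal A(Q)$. The $g$-vector of $x_\delta$ is $g(\delta)$, and on $S_N$ these
vectors are $-e_1,\dots,-e_n$ in some order. From now on we regard clusters as
subsets of $\I$. A subset of $\I$ is \emph{compatible} if any two of its
elements lie in a common cluster.

Let $V=\R^{\I}$, and view $L$ as a linear map $V\to\R^{\I^+}$. For
$\cc\in\R^{\I^+}$, set
$$\E=\{p\in V\mid Lp=\cc\},\qquad
\U=\{p\in\E\mid p_\delta\geq0\text{ for all }\delta\in\I\}.$$
Let $\pi:V\to\R^n$ be the map whose $k$-th component is $p_\delta$, where
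$\delta\in S_N$ has $g(\delta)=-e_k$. Put $\A=\pi(\U)$.

\begin{example}\label{ex-a2}
For $Q=1\to2$, the set $\I$ is the path
$$(0,1)\to(0,2)\to(1,1)\to(1,2)\to(2,1).$$
We number its vertices $1,\dots,5$. Then $\I^+=\{1,2,3\}$, and $\E$ is given by
$$p_1+p_3=p_2+c_1,\qquad p_2+p_4=p_3+c_2,\qquad p_3+p_5=p_4+c_3.$$
The clusters are $\{1,2\}$, $\{2,3\}$, $\{3,4\}$, $\{4,5\}$, and $\{1,5\}$.
\end{example}

For a non-empty face $G$ of $\U$, write $Z(G)$ for the set of $\delta\in\I$ such
that $p_\delta$ is identically zero on $G$. Here is the theorem to be proved.

\begin{theorem}[{\cite[Theorem 1]{BCDMTY}}]\label{main}
Let the entries of $\cc$ be positive real numbers. Then $\U$ is an
$n$-dimensional polytope, and the following hold.
\begin{enumerate}
\item Exactly one coordinate vanishes on each facet of $\U$, and it cuts out
that facet.
\item The map $G\mapsto Z(G)$ is a bijection from the non-empty faces of $\U$ to
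the compatible subsets of $\I$.
\item Under this bijection, vertices correspond to clusters.
\item The map $\pi$ restricts to an affine isomorphism $\E\to\R^n$, so the
compatible sets also index the non-empty faces of $\A$.
\item The facet of $\A$ coming from $p_\delta=0$ has outer normal $g(\delta)$.
\end{enumerate}
In particular, the outer normal fan of $\A$ is the $g$-vector fan.
\end{theorem}

\section{Background on cluster algebras and reduced words}

An \emph{ice quiver} over $Q$ is obtained by joining frozen vertices to $Q$
without creating oriented two-cycles. Each frozen vertex carries a frozen
variable, which is never mutated. Besides the labelling above, we quote three
standard facts.

\begin{enumerate}
\item[(A)] \emph{The Laurent phenomenon} \cite[Theorem 3.3.6]{FWZ}. Every
cluster variable of an ice quiver is a Laurent polynomial in the variables of
any given cluster, with coefficients that are integer polynomials in the frozen
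variables.

\item[(B)] \emph{The cluster complex} \cite[Theorems 1.9 and 1.13]{CA2}. Setting
the frozen variables to $1$ gives bijections from the cluster variables and
clusters of an ice quiver over $Q$ to those of $\mathcal A(Q)$. The compatible
sets are exactly the subsets of clusters.

\item[(C)] \emph{Reduced words} \cite[Section 5.4]{Hum}. Let the simple
reflection $s_j$ act on $\Z^n$ by negating $e_j$, adding $e_j$ to $e_i$ for $i$
adjacent to $j$, and fixing the other $e_i$. A word $s_{i_1}\cdots s_{i_r}$ is
reduced if and only if $s_{i_1}\cdots s_{i_{k-1}}e_{i_k}$ is a non-negative
vector for every $k$.
\end{enumerate}

Fact (B) belongs to the finite type classification, which also underlies the
labelling. We take that classification as given, as \cite{BCDMTY} does. Its
original proof draws on \cite{CFZ}, but we use only the combinatorial statement
above. By (B), the mutations at $\delta_1,\dots,\delta_N$ label the cluster
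variables of any ice quiver over $Q$ as $\tx_\delta$, for $\delta\in\I$, and the
same subsets of $\I$ are clusters.

\section{Proof of correctness}

Let $j_k$ be the row of $\delta_k$, and put $t_k=s_{j_k}$. Our first lemma is
classical. We include the proof because it is short.

\begin{lemma}\label{word}
We have $t_1\cdots t_{k-1}e_{j_k}=\udim\delta_k$ for all $k$. Consequently, the
word $t_1\cdots t_N$ is reduced.
\end{lemma}

\begin{proof}
We show by induction on $k$ that, if $\delta\in S_k$ lies in row $j$, then
\begin{equation}\label{slice}
t_1\cdots t_k\,e_j=\udim\delta-\sum_{\epsilon\in S_k,\ \epsilon\to\delta}
\udim\epsilon .
\end{equation}
For $k=0$ this is the definition of $\udim(0,j)$. Assume it for $k-1$. As
$\delta_k$ is a source of $S_{k-1}$, we get
$t_1\cdots t_{k-1}e_{j_k}=\udim\delta_k$. Appending $t_k$ therefore negates the
left side of \eqref{slice} in row $j_k$, adds $\udim\delta_k$ to it in the
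adjacent rows, and leaves the other rows alone. The right side changes in the
same way: in row $j_k$ by the mesh relation, and in the adjacent rows because
the arrows from $\delta_k$ disappear. Finally, each $\udim\delta_k$ is
non-negative by the definition of $\I^+$, so the word is reduced by (C).
\end{proof}

We write $[\delta=\gamma]$ for $1$ if $\delta=\gamma$, and for $0$ otherwise.

\begin{lemma}\label{coeff}
For each $\gamma\in\I^+$, there is an ice quiver over $Q$ with two frozen
variables $y$ and $z$ such that, for all $\delta\in\I^+$,
\begin{equation}\label{exchange}
\tx_\delta\,\tx_{\delta^+}
=z^{[\delta=\gamma]}\prod_{\epsilon\in M(\delta)}\tx_\epsilon
\;+\;y^{a_\delta}z^{b_\delta}
\qquad\text{with }a_\delta>0\text{ and }b_\delta\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
Record a frozen vertex by the linear form $r$ on $\Z^n$ for which $r(e_i)$
counts the arrows from it to $i$, with arrows in the other direction counted
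negatively. Suppose we mutate at a vertex $j$ which is a source of the unfrozen
part of the quiver. In the exchange relation, call the monomial given by the
outgoing arrows the first, and the other one the second. The unfrozen neighbours
of $j$ all go into the first. The mutation rule gives the following.
\begin{enumerate}
\item[(i)] If $r(e_j)\geq0$, the frozen variable occurs only in the second
monomial, with exponent $r(e_j)$, and $r$ becomes $r\circ s_j$.
\item[(ii)] If $r=-e_j^*$, it occurs only in the first monomial, with exponent
$1$, and $r$ becomes $e_j^*$.
\end{enumerate}

Give $y$ the initial form $\hgt=e_1^*+\dots+e_n^*$. Inductively, its form before
step $k$ is $\hgt\circ\, t_1\cdots t_{k-1}$. By Lemma~\ref{word}, the value on
$e_{j_k}$ is $\hgt(\udim\delta_k)>0$, so (i) applies at every step.

Let $\gamma=\delta_m$ and $\lambda=e_{j_m}^*$. Give $z$ the initial form
$-\lambda\circ t_{m-1}\cdots t_1$. Inductively, its form before step $k$, and
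the value of that form on $e_{j_k}$, are as follows:
$$\begin{array}{c|l|l}
 & \text{form} & \text{value on }e_{j_k}\\ \hline
k<m & -\lambda\circ t_{m-1}\cdots t_k
    & \lambda(t_{m-1}\cdots t_{k+1}e_{j_k})\\
k=m & -\lambda & -1\\
k>m & \lambda\circ t_{m+1}\cdots t_{k-1}
    & \lambda(t_{m+1}\cdots t_{k-1}e_{j_k})
\end{array}$$
Indeed, factors and reversals of reduced words are reduced, so the values in the
first and last lines are non-negative by Lemma~\ref{word} and (C). Thus (i)
applies at each step $k\neq m$, and (ii) applies at step $m$.
\end{proof}

For a cluster $T$, let $V_T=\{p\in V\mid p_\beta=0\text{ for all }\beta\in T\}$.
We come now to the heart of the argument.

\begin{lemma}\label{key}
For every cluster $T$ and every $\gamma\in\I^+$, there is a vector
$p^\gamma\in V_T$ with non-negative coordinates such that $Lp^\gamma=e_\gamma$.
\end{lemma}

\begin{proof}
Use the ice quiver of Lemma~\ref{coeff}. By (A) and (B), all of its cluster
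variables lie in the ring $\Z[y,z][\tx_\beta^{\pm1}\mid\beta\in T]$. Map this
ring to $\Z[z]$ by setting $y=0$ and $\tx_\beta=1$ for $\beta\in T$. Let
$f_\delta$ be the image of $\tx_\delta$.

We claim that $f_\delta(1)>0$ for all $\delta$. This holds on $T$, and it is
preserved by any mutation. Indeed, at least one of the two monomials of an
exchange relation is free of $y$, so one of them takes a positive value and the
other a non-negative value.

Hence each $f_\delta$ is a non-zero polynomial, and we may put
$p^\gamma_\delta=\deg f_\delta$. These numbers are non-negative, and they are
zero on $T$. Since $a_\delta>0$, relation \eqref{exchange} becomes
$$f_\delta f_{\delta^+}=z^{[\delta=\gamma]}\prod_{\epsilon\in M(\delta)}
f_\epsilon .$$
Taking degrees gives $Lp^\gamma=e_\gamma$.
\end{proof}

Strict positivity now follows from a dimension count.

\begin{lemma}\label{vertex}
For every cluster $T$, the map $L:V_T\to\R^{\I^+}$ is bijective. If all entries
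of $\cc$ are positive, then the unique point $q_T$ of $V_T\cap\E$ has positive
coordinates outside $T$.
\end{lemma}

\begin{proof}
We have $\dim V_T=|\I|-n=|\I^+|$, and $Lp^\gamma=e_\gamma$. So the $p^\gamma$
form a basis of $V_T$, the map is bijective, and
$q_T=\sum_\gamma c_\gamma p^\gamma$. If $\delta\notin T$, the coordinate
$p_\delta$ is not identically zero on $V_T$. It is therefore positive on some
$p^\gamma$. It is non-negative on the others, so it is positive on $q_T$.
\end{proof}

\begin{example}
Return to Example~\ref{ex-a2}, and take $\gamma=2$. The relations
\eqref{exchange} are
$$\tx_1\tx_3=\tx_2+y,\qquad \tx_2\tx_4=z\tx_3+y^2,\qquad \tx_3\tx_5=\tx_4+y.$$
Expanding in the cluster $T=\{1,5\}$, we find
$$\tx_2=\frac{z+y\tx_1}{\tx_5},\qquad
\tx_3=\frac{z+y\tx_1+y\tx_5}{\tx_1\tx_5},\qquad
\tx_4=\frac{z+y\tx_5}{\tx_1}.$$
So $f_2=f_3=f_4=z$, and $p^2=(0,1,1,1,0)$. In the same way,
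$p^1=(0,0,1,1,0)$ and $p^3=(0,1,1,0,0)$. Thus
$q_T=(0,\ c_2+c_3,\ c_1+c_2+c_3,\ c_1+c_2,\ 0)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $T$ be a cluster. By Lemma~\ref{vertex}, $V=V_T\oplus\ker L$. Hence the
functions $p_\beta$, for $\beta\in T$, are a system of affine coordinates on
$\E$, with origin $q_T$. For $\beta\in T$, let $T_\beta$ be the cluster obtained
by mutating at $\beta$. It contains $T\setminus\{\beta\}$ but not $\beta$, so by
Lemma~\ref{vertex} the point $q_{T_\beta}$ lies on the positive $\beta$-axis of
this system. Since these coordinates are non-negative on $\U$, we get
\begin{equation}\label{cone}
\U\subseteq q_T+\sum_{\beta\in T}\R_{\geq0}\,(q_{T_\beta}-q_T).
\end{equation}
We now argue as in the simplex method. Given a linear function $\ell$ on $V$,
choose a cluster $T$ maximizing $\ell(q_T)$. Then $\ell\leq\ell(q_T)$ on all of
$\U$, by \eqref{cone}. The finitely many points $q_T$ belong to $\U$, so $\U$ is
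their convex hull.

For $Z\subseteq\I$, let $G_Z$ be the face of $\U$ on which the coordinates in
$Z$ vanish. Any non-empty face $G$ equals $G_{Z(G)}$. It contains some $q_T$,
and then $Z(G)\subseteq T$ by Lemma~\ref{vertex}. Conversely, let $Z$ be a
subset of a cluster $T$. The face $G_Z$ contains $q_T$ and the points
$q_{T_\beta}$ for $\beta\in T\setminus Z$. So it has dimension $n-|Z|$, and each
coordinate outside $Z$ is positive at one of these points, whence $Z(G_Z)=Z$. In
view of (B), this proves (2). The cases $|Z|=0$, $1$, and $n$ give
$\dim\U=n$, (1), and (3).

Statement (4) is the first observation of this proof, for the cluster $S_N$.

For (5), put $v=q_{S_N}$, and let $u\in\R^n$. The point with coordinates
$p_\delta=v_\delta-g(\delta)\cdot u$ lies in $\E$, because $g$ satisfies the
mesh relations. Its image under $\pi$ is $u$. Therefore
$$\A=\{u\in\R^n\mid g(\delta)\cdot u\leq v_\delta\text{ for all }\delta\in\I\},$$
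and the facet $p_\delta=0$ has outer normal $g(\delta)$.
\end{proof}

We end with a comment on the other Dynkin types, which are treated in
\cite{PPPP}, and by folding in \cite{AHL,FTY}. Let $(a_{ij})$ be any Cartan
matrix of finite type. Orient its diagram, and take the exchange matrix with
$b_{ij}=-a_{ij}$ and $b_{ji}=a_{ji}$ for each arrow $i\to j$. In every sum or
product over neighbours of a vertex in row $j$, count the neighbour in row $i$
with multiplicity $|a_{ij}|$, and put $s_je_i=e_i-a_{ji}e_j$. The labelling of
\cite{YZ} and facts (A)--(C) hold in this generality, as do \eqref{slice} and
rules (i) and (ii). The proof above then applies with no further change.

\end{document}
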